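\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\pp}{\partial}

\title{\bf A short proof of the Cauchy formula\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Cauchy formula of Colombo, Gentili and Sabadini
for slice regular quaternionic functions. At real points it is the classical
Cauchy formula, and the identity theorem of one complex variable carries it to
all other points. The representation formula, on which earlier proofs rest, is
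not used. We obtain it as a corollary, together with the integral formula for
the derivatives.
\end{abstract}

\section{Introduction}

Holomorphic functions have more than one quaternionic counterpart. Next to the
theory of Fueter \cite{fueter} stands that of slice regular functions, which
Gentili and Struppa \cite{gs} developed from an idea of Cullen \cite{cullen}.
In the Cauchy formula of \cite{gs}, the contour must lie in a complex plane
containing the point of evaluation. Colombo, Gentili and Sabadini \cite{cgs}
removed this restriction by changing the kernel, and their formula underlies
the functional calculus for quaternionic operators (see \cite{css}). The
purpose of this note is to simplify its proof.

Let $\hh$ denote the quaternions and let $\sph=\{I\in\hh : I^2=-1\}$. For
$I\in\sph$, the plane $L_I=\rr+\rr I$ is a field, which we identify with $\cc$
by sending $I$ to $i$. These planes cover $\hh$, and each contains $\rr$. For
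$\Omega\subseteq\hh$ we write $\Omega_I=\Omega\cap L_I$.

\begin{definition}\label{regular}
An $\hh$-valued function $h$ on an open subset of $L_I$ is \emph{holomorphic}
if it is real differentiable and $(\pp_x+I\pp_y)h(x+yI)=0$. An $\hh$-valued
function on an open set $\Omega\subseteq\hh$ is \emph{(slice) regular} if its
restriction to every $\Omega_I$ is holomorphic.
\end{definition}

\begin{definition}
A domain $\Omega\subseteq\hh$ is a \emph{slice domain} if it meets $\rr$ and
every $\Omega_I$ is connected. It is \emph{circular} if $x+yI\in\Omega$ implies
$x+yJ\in\Omega$, for all $x,y\in\rr$ and $I,J\in\sph$.
\end{definition}

\noindent The Cauchy kernel of \cite{cgs} is
$$
S^{-1}(s,q)=P_s(q)^{-1}(\bar s-q),\qquad\mbox{where}\quad
P_s(q)=q^2-2{\rm Re}(s)\,q+|s|^2,
$$
and the main result of that paper reads as follows.

\begin{theorem}[Colombo, Gentili, Sabadini]\label{main}
Let $f$ be regular on a bounded circular slice domain $\Omega$, and let
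$I\in\sph$. Suppose that the boundary $\pp\Omega_I$ consists of finitely many
rectifiable Jordan arcs, positively oriented, and that $f|_{\Omega_I}$ extends
continuously to it. Then, with $ds_I=-I\,ds$,
\begin{equation}\label{cauchy}
f(q)=\frac1{2\pi}\int_{\pp\Omega_I}S^{-1}(s,q)\,ds_I\,f(s)
\qquad\mbox{for all } q\in\Omega .
\end{equation}
In particular, all admissible choices of $I$ and of $\Omega\ni q$ give the same
integral.
\end{theorem}

Boundary values and boundedness are left tacit in \cite{cgs}. Without the
former the integral is undefined. Without the latter (\ref{cauchy}) can fail:
for $\Omega=\{|q|>1\}$, $f=1$ and $q=2$ the integral is $0$. The unbounded case
is settled in Remark \ref{unbounded}.

The proof in \cite{cgs} uses the right regularity of the kernel in $s$, a
noncommutative Stokes formula and the computation of two residues. The sum of
the residues is then identified with $f(q)$ by the \emph{representation
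formula}
\begin{equation}\label{repr}
f(x+yJ)=\frac12\big[f(x+yI)+f(x-yI)\big]+\frac12JI\big[f(x-yI)-f(x+yI)\big].
\end{equation}
The shortest earlier proofs known to us, and the closest to ours, are those of
Ghiloni and Perotti \cite[Theorem 27]{gp} and of Ghiloni, Perotti and Recupero
\cite[Section 3]{gpr}, which are set in more general algebras. They prove
(\ref{cauchy}) for $q\in\Omega_I$, and then leave the plane $L_I$ because both
sides obey (\ref{repr}). Mongodi \cite[Section 6]{mongodi} starts instead from
the Cauchy formula for a $\cc^4$-valued holomorphic function which induces $f$.
These three papers work with a definition of regularity that has (\ref{repr})
built in. To apply them to the functions of Definition \ref{regular}, one must
still prove (\ref{repr}). In \cite{cgs} this is done by constructing an
auxiliary function, checking its Cauchy--Riemann equations and invoking the
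identity principle.

Each of these routes therefore needs the complex Cauchy formula, the identity
theorem, and the representation formula to connect them. Our observation is
that the first two are enough. The variable $q$ enters the integral only
through rational functions with real coefficients standing on the far left, so
the integral is visibly holomorphic on every plane $L_J$. It thus suffices to
check (\ref{cauchy}) for \emph{real} $q$, where the kernel is $(s-q)^{-1}$. No
residue is computed, no auxiliary function has to be found, and no identity
involving two different imaginary units is used.

The ingredients are not new. The use of complex coordinates on $\hh$ is the
splitting lemma of \cite{gs}. The singularities of the kernel and its
regularity in $q$ are in \cite{cgs}, where a corollary of (\ref{cauchy}) also
describes the integral as a regular extension. The role of real coefficients is
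stressed in \cite{gp,mongodi}. That a regular function on a slice domain is
determined by its values on the real axis is a standard tool, which goes back
to the identity principle of \cite{gs} (see for instance \cite{acls}). What we
contribute is to apply it directly to the Cauchy integral. This reverses the
order of \cite{cgs}: formula (\ref{repr}) becomes a consequence of
(\ref{cauchy}).

\section{The Cauchy formula from the real axis}

We begin with the two theorems of one complex variable that will be used. To
say that the rectifiable boundary of a bounded open set $D\subset\cc$ is
\emph{positively oriented} means, as usual, that it is traced by finitely many
closed rectifiable paths whose total winding number is $1$ on $D$ and $0$
outside $\overline D$.

\begin{theorem}[Classical Cauchy formula]\label{A}
If $D$ is as above, and $h$ is holomorphic on $D$ and continuous on
$\overline D$, then
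$$
h(z)=\frac1{2\pi}\int_{\pp D}(s-z)^{-1}(-i\,ds)\,h(s)\qquad\mbox{for all } z\in D.
$$
\end{theorem}

\begin{theorem}[Classical identity theorem]\label{B}
Two holomorphic functions on a connected open subset of $\cc$ are equal if they
agree on a nonempty open interval of $\rr$ contained in that set.
\end{theorem}

\noindent For both we refer to \cite[Chapter IV]{conway}.\footnote{There
Theorem \ref{A} is proved for $h$ holomorphic near $\overline D$, which is all
one needs if $f$ is regular near $\overline\Omega$. For continuous boundary
values one uses the strong form of Cauchy's theorem \cite{nobeling,cv}: if
$\gamma$ is a closed rectifiable path, and $\varphi$ is continuous on $\cc$ and
holomorphic at the points off $\gamma$ with nonzero winding number, then
$\int_\gamma\varphi\,ds=0$. Take for $\varphi$ a continuous extension of
$(h(s)-h(z))/(s-z)$, and join the boundary paths into one by segments run in
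both directions.}

\begin{remark}\label{vector}{\rm
Both theorems apply to $\hh$-valued holomorphic functions on $L_I$, with $I$ in
place of $i$. Indeed, fix $e\in\hh\setminus L_I$ and write $h=h_1+h_2e$, with
$h_1,h_2$ taking values in $L_I$. Since $\pp_x+I\pp_y$ acts from the left, $h$
is holomorphic exactly when $h_1$ and $h_2$ are. For the same reason, a
holomorphic function stays holomorphic when multiplied on the right by a
constant quaternion.}
\end{remark}

\noindent From the kernel we need only two factorizations of its denominator.

\begin{proposition}\label{kernel}
Let $\Omega$ be circular and $s\notin\Omega$. Then $P_s$ has no zeros in
$\Omega$, and $S^{-1}(s,t)=(s-t)^{-1}$ for $t\in\Omega\cap\rr$.
\end{proposition}

\begin{proof}
Write $s=u+vI$. For $q\in L_J$ we have $P_s(q)=(q-u-vJ)(q-u+vJ)$, and
$u\pm vJ\notin\Omega$ by circularity. For real $t$ we have
$P_s(t)=(\bar s-t)(s-t)$.
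\end{proof}

\subsection{The integral formula and its consequences}

\begin{proof}[Proof of Theorem \ref{main}]
Call $g(q)$ the right hand side of (\ref{cauchy}). By Proposition \ref{kernel}
it is defined on all of $\Omega$, and
\begin{equation}\label{split}
2\pi g(q)=\int_{\pp\Omega_I}P_s(q)^{-1}\,\big[\bar s\,ds_I\,f(s)\big]
-\int_{\pp\Omega_I}P_s(q)^{-1}q\,\big[ds_I\,f(s)\big].
\end{equation}
Fix $J\in\sph$ and let $q$ vary in $\Omega_J$. The brackets do not depend on
$q$. The factors to their left are $L_J$-valued rational functions of $q$, and
together with their $q$-derivatives they are continuous in
$(s,q)\in\pp\Omega_I\times\Omega_J$. The contour is compact and of finite
length, so differentiation under the integral sign shows that $g$ is
holomorphic on $\Omega_J$.

For $t\in\Omega\cap\rr$, Proposition \ref{kernel} and Theorem \ref{A} in the
plane $L_I$ give
\begin{equation}\label{real}
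g(t)=\frac1{2\pi}\int_{\pp\Omega_I}(s-t)^{-1}\,ds_I\,f(s)=f(t).
\end{equation}
The set $\Omega\cap\rr$ contains an open interval and lies in the connected set
$\Omega_J$. Hence $g=f$ on $\Omega_J$, by Theorem \ref{B} in the plane $L_J$.
Since the sets $\Omega_J$ cover $\Omega$, this proves (\ref{cauchy}). The last
assertion holds because $f(q)$ involves neither $I$ nor $\Omega$.
\end{proof}

\begin{remark}\label{unbounded}{\rm
Suppose that $\Omega$ is unbounded, and keep the other hypotheses. Since
$\pp\Omega_I$ is compact, $\Omega_I$ contains the exterior of a disc; positive
orientation now means winding number $0$ on $\Omega_I$ and $-1$ outside its
closure. Assume that $f(s)\to c\in\hh$ as $s\to\infty$ in $L_I$. Applying
Theorem \ref{A} to $\Omega_I\cap\{|s|<R\}$ and letting $R\to\infty$, we get
$f(t)=c+g(t)$ in place of (\ref{real}). The same proof then gives $f=c+g$ on
$\Omega$. On the other hand, $g$ always tends to $0$ at infinity, by
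(\ref{split}). So on an unbounded $\Omega$, formula (\ref{cauchy}) holds if and
only if $f|_{\Omega_I}$ tends to $0$ at infinity.}
\end{remark}

\noindent We now recover the other principal result of \cite{cgs}, which
requires no hypothesis on the boundary.

\begin{corol}[Representation Formula]
If $f$ is regular on a circular slice domain $U$, then (\ref{repr}) holds for
all $I,J\in\sph$ and all $x,y\in\rr$ with $x+yI\in U$.
\end{corol}

\begin{proof}
Join $x+yI$ to a real point by a path in $U_I$. Take a square grid in $L_I$,
symmetric about $\rr$, and let $D$ be the interior of the union of the closed
squares that meet the path or its mirror image. Then $D$ is a bounded symmetric
polygonal domain containing the path, and $\overline D\subset U_I$ if the grid
is fine enough. So Theorem \ref{main} applies to
$\Omega=\bigcup_{u+vI\in D}(u+v\sph)$.

The rational functions $P_s(q)^{-1}$ and $P_s(q)^{-1}q$ have real coefficients.
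At $q=x+yJ$ each therefore has the form $\alpha+J\beta$, with $\alpha,\beta$
real and independent of $J$. By (\ref{split}), $f(x+yJ)=b+Jc$ with $b,c\in\hh$
independent of $J$. Taking $J=\pm I$ gives
$$
2b=f(x+yI)+f(x-yI),\qquad 2c=I\big[f(x-yI)-f(x+yI)\big],
$$
which is (\ref{repr}).
\end{proof}

\noindent The formula for the derivatives, obtained in \cite{cgs} by induction,
can also be read off on the real axis.

\begin{corol}[Derivatives]
Under the hypotheses of Theorem \ref{main}, for $n\ge0$ and $q\in\Omega$,
$$
\pp_x^nf(q)=\frac{n!}{2\pi}\int_{\pp\Omega_I}P_s(q)^{-n-1}
\sum_{k=0}^{n+1}\binom{n+1}{k}(-q)^k\,\bar s^{\,n+1-k}\,ds_I\,f(s).
$$
\end{corol}

\begin{proof}
Both sides are holomorphic on every $\Omega_J$, the right hand side for the
same reason as (\ref{split}). At a real point $t$ the sum equals
$(\bar s-t)^{n+1}$, so the kernel reduces to $(s-t)^{-n-1}$ and the formula is
the $n$-th derivative of (\ref{real}). Theorem \ref{B} completes the proof.
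\end{proof}

\end{document}
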